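\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{A Short Proof that Tamed Almost Complex\\ Four-Manifolds are Almost K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} A theorem of Tan, Wang, Zhou and Zhu states that a tamed closed almost complex four-manifold with $h^-_J=b^+-1$ carries a compatible symplectic form. This paper gives a short self-contained proof. As in the recent proof by OpenAI, whose outline is kept, the condition on $h^-_J$ is not needed. The main simplification is that the local estimates all come from differentiating one smooth function by Cartan's formula. No pluripotential theory, heat kernel asymptotics or tangent measures are used.

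\medskip
\noindent{\bf Keywords:} taming and compatible symplectic forms; positive current; Lelong number; intersection pairing.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} 53D35, 32Q60, 32U40

\section{Introduction}

Let $M$ be a closed connected smooth $4$-manifold with an almost complex structure $J$, and orient $M$ by $J$. A symplectic form $\omega$ \emph{tames} $J$ if $\omega(X,JX)>0$ for every tangent vector $X\neq0$. It is \emph{compatible} with $J$ if also $\omega(J\cdot,J\cdot)=\omega$. S. K. Donaldson \cite{D} asked whether the existence of a taming form implies that of a compatible one.

For integrable $J$ this is close to Kodaira's conjecture that compact complex surfaces with even first Betti number are K\"ahler. R. Harvey and H. B. Lawson \cite{HL} showed that such surfaces are tamed. N. Buchdahl \cite{B} and A. Lamari \cite{L} proved the conjecture without the classification of surfaces, using Demailly's regularization of currents.

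For general $J$, the first results used pseudoholomorphic curves. M. Gromov \cite{G} treated $\mathbb{C}P^2$, C. H. Taubes \cite{T} treated generic tamed structures when $b^+=1$, and T.-J. Li and W. Zhang \cite{LZ2} treated all tamed structures on $S^2$-bundles over $S^2$. An approach through the Calabi--Yau equation was studied in \cite{D,W,TWY}.

Following \cite{LZ}, let $H^+_J$ and $H^-_J$ be the subspaces of $H^2(M;\R)$ represented by closed $J$-invariant and $J$-anti-invariant forms, and put $h^-_J=\dim H^-_J$. T. Draghici, T.-J. Li and W. Zhang \cite{DLZ} showed that every closed almost complex $4$-manifold satisfies
\begin{equation}\label{dlz}
H^2(M;\R)=H^+_J\oplus H^-_J .
\end{equation}
The main theorem of Q. Tan, H. Wang, J. Zhou and P. Zhu \cite[Theorem 1.1]{TWZZ} answers Donaldson's question when $h^-_J=b^+-1$. Their argument rests on almost complex versions of theorems of H\"ormander, Siu and Demailly. A recent preprint of OpenAI \cite{O} answers the question in general by a different method.

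The purpose of this paper is a simpler proof of these results.

\begin{theo}\label{main}
Let $(M,J)$ be a closed almost complex $4$-manifold tamed by a symplectic form $\omega$.

(1) There is a symplectic form $\Omega$ compatible with $J$.

(2) If $h^-_J=b^+-1$, then $\Omega$ can be chosen with $[\Omega]-[\omega]\in H^-_J$.
\end{theo}

\begin{rem}
Part (1) is the main theorem of {\rm\cite{O}} and contains that of {\rm\cite{TWZZ}}. Part (2) appears in the revised version of {\rm\cite{O}}. Only the proof is new here.
\end{rem}

The cup product is positive definite on $\R[\Omega]\oplus H^-_J$, so $b^+=1$ forces $h^-_J=0$. Thus we also recover \cite[Corollary 1.3]{TWZZ}.

\begin{col}
If $b^+=1$, every symplectic form taming $J$ is cohomologous to one compatible with $J$.
\end{col}

The outline of the proof is due to \cite{O}. If there is no compatible form, the duality of Sullivan \cite{S} and Harvey--Lawson \cite{HL} gives an exact current $T=P+Q$, with $P\neq0$ positive and $Q$ anti-invariant. The mass of $P$ in balls grows at most quadratically. The regularized self-intersection of $T$ then shows that $Q\in L^2$, and bounds the angles between nearby complex lines of $P$. A Cauchy--Schwarz inequality between this angular term and a small transverse term shows that $T$ stays closed when the part of $P$ with positive density is removed. Intersecting what remains with $T$ gives $Q=0$, which contradicts taming.

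We carry out this outline with much less analysis.
\begin{itemize}
\item In \cite{O} the mass bound, the existence of the density, the transverse estimate and the cutoff estimate are four separate arguments. The first uses pseudodifferential corrections of two radial potentials, the second a Lelong--Jensen formula, and the third planar tangent measures. Here all four come from one function $\nu_r(x)$ and the identity \eqref{basic}. The derivative in $r$ gives the first three together, and the derivative in $x$ gives the fourth.
\item In \cite{O} currents are regularized by a power of the Hodge resolvent, which calls for heat kernel asymptotics and a commutator estimate in Sobolev spaces. Here ordinary convolution suffices.
\item In \cite{O} the current $T$ comes from an auxiliary elliptic operator on anti-invariant forms. Here it is read off from the usual Hodge decomposition.
\end{itemize}
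The only elliptic theory used is the Hodge decomposition and the classical bound \eqref{green} for its Green kernel. The splitting \eqref{dlz} is needed only for part (2).

The sections are arranged as follows.

\smallskip
{\bf Section 2: Preliminaries.} We introduce admissible currents, which are the closed currents with positive $(1,1)$-part, and estimate them on small balls.

\smallskip
{\bf Section 3: Lelong numbers of admissible currents.} We define $\nu_r$ and differentiate it.

\smallskip
{\bf Section 4: The intersection pairing on admissible currents.} We prove the key inequality, Lemma \ref{key}.

\smallskip
{\bf Section 5: The tamed almost complex $4$-manifolds.} We deduce Theorem \ref{main}.

\section{Preliminaries}

Fix a $J$-invariant metric $g$, with fundamental form $F=g(J\cdot,\cdot)$, distance $\rho$ and closed balls $B(x,r)$. We use $g$ to identify $2$-vectors with $2$-forms, and $4$-vectors and $4$-forms with numbers. Integrals with no measure indicated are taken with respect to the volume form $F^2/2$. The splittings $a=a^+_J+a^-_J$ into invariant and anti-invariant parts and $a=a^+_g+a^-_g$ into self-dual and anti-self-dual parts satisfy
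\begin{equation}\label{alg}
\begin{gathered}
\Lambda^+_J=\R F\oplus\Lambda^-_g,\qquad \Lambda^+_g=\R F\oplus\Lambda^-_J,\\
\Lambda^+_J\wedge\Lambda^-_J=0,\qquad a\wedge a=|a^+_g|^2-|a^-_g|^2 .
\end{gathered}
\end{equation}
Write $\cZ^+_J$ for the space of smooth closed invariant $2$-forms. Let
$$\cC=\{X\wedge JX:\ X\in TM,\ |X|=1\}\subset\Lambda^+_J$$
be the compact bundle of complex lines. Every $\xi\in\cC$ has $\xi^+_g=F/2$. A $2$-form $\alpha$ defines a function $\xi\mapsto\alpha(\xi)$ on $\cC$. A closed form is a taming symplectic form exactly when this function is positive.

Scales $r$ lie in $(0,r_0]$, with $r_0$ small and fixed. Positive constants $c,C$, and those implied by $O(\cdot)$, do not depend on the scale or on points of $M$. When working near $x$, we identify $B(x,r_0)$ with a ball in $T_xM$ by $\exp_x$, write $z$ for the position vector, and regard $g_x,J_x,F_x$ as constant tensors. Since $g-g_x$ and $J-J_x$ are $O(|z|)$, every $\eta\in\cC$ over $B(x,r)$ is within $Cr$ of the fibre $\cC_x$. Fix a Riemannian distance $\delta$ on $\cC$. For $\xi,\eta$ over $y,y'\in B(x,r_0)$, it is uniformly comparable to $\rho(y,y')+|\xi-\eta|$. Finally, put
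$$\|\beta\|_{(r)}=\sup\,(|\beta|+r|\nabla\beta|).$$

Let $\G$ be the Green operator of the Hodge Laplacian. It commutes with $d$, and $\alpha=\alpha_H+dd^*\G\alpha+d^*d\G\alpha$ with $\alpha_H$ harmonic. Its kernel is smooth off the diagonal and satisfies
\begin{equation}\label{green}
|\nabla_x^k\G(x,y)|\le C\rho(x,y)^{-2-k},\qquad k=0,1,2 .
\end{equation}
This is the standard kernel bound for an operator of order $-2$ in dimension four; see for instance \cite[\S0.2]{Tay}. Define
$$K\alpha=(1-*)\,d^*\G\,d\alpha .$$

\begin{lem}\label{K}
For every $2$-form $\alpha$, the form $K\alpha$ is $J$-invariant and $\alpha-K\alpha-\alpha_H$ is exact (cf. {\rm\cite[\S2]{DZ}}). If $\beta$ is supported in $B(x,r)$, then
$$|K\beta(y)|\le C\|\beta\|_{(r)}\,r^4\,(r+\rho(x,y))^{-4}.$$
\end{lem}

\begin{proof}
The form $K\alpha$ is anti-self-dual, hence invariant. Also $\alpha-K\alpha-\alpha_H=dd^*\G\alpha+*d^*\G d\alpha$, and both terms are exact. If $\rho(x,y)\le2r$, then \eqref{green} with $k=1$ gives $|K\beta(y)|\le Cr\sup|d\beta|$. Otherwise write $K=(1-*)d^*d\G$ and use $k=2$ to get $|K\beta(y)|\le Cr^4\rho(x,y)^{-4}\sup|\beta|$.
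\end{proof}

A \emph{current} is a continuous linear functional on smooth real $2$-forms. An integrable $2$-vector field $R$ defines the current $\alpha\mapsto\int_M\langle R,\alpha\rangle$. A current $T$ is \emph{closed} if it vanishes on exact forms. It then has a class $[T]\in H^2(M;\R)$, defined by $T(\alpha)=[T]\cdot[\alpha]$ for closed $\alpha$.

\begin{defi}
A closed current $T$ is admissible if it agrees on $J$-invariant forms with
\begin{equation}\label{P}
P(\alpha)=\int_{\cC}\alpha(\xi)\,d\lambda(\xi)
\end{equation}
for some probability measure $\lambda$ on $\cC$.
\end{defi}

Until the end of Section 4 we fix such $T$ and $\lambda$. Put $Q=T-P$, so that $Q(\alpha)=T(\alpha^-_J)$. Let $\mu$ be the projection of $\lambda$ to $M$, and set
\begin{equation}\label{m}
m_r(x)=\int_M\frac{d\mu(y)}{(r+\rho(x,y))^4}=4\int_0^\infty\frac{\mu(B(x,s))}{(r+s)^5}\,ds .
\end{equation}
Note that $c\le m_r\le r^{-4}$ and $\mu(B(x,r))\le16r^4m_r(x)$.

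\begin{lem}\label{bump}
If $\beta$ is supported in $B(x,r)$, then
$$|T(\beta)|+|Q(\beta)|\le Cr^4m_r(x)\|\beta\|_{(r)} .$$
If moreover $\beta$ is $J_x$-invariant, then $|Q(\beta)|\le Cr^5m_r(x)\|\beta\|_{(r)}$.
\end{lem}

\begin{proof}
By Lemma \ref{K}, $T(\beta)=P(K\beta)+T(\beta_H)$, and $P(K\beta)$ obeys the first bound. So do $T(\beta_H)$ and $P(\beta)$, since $|T(\beta_H)|\le C\|\beta\|_{L^1}$ and $|P(\beta)|\le\mu(B(x,r))\sup|\beta|$. If $\beta$ is $J_x$-invariant, then $\|\beta^-_J\|_{(r)}\le Cr\|\beta\|_{(r)}$, and we apply the first bound to $\beta^-_J$.
\end{proof}

\section{Lelong numbers of admissible currents}

This section studies a smooth version of Lelong's mass ratio (cf. \cite[Chapter III]{De}). Choose a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1/4]$ and $\chi=0$ on $[1,\infty)$. Define
$$\kappa=\kappa_{x,r}=r^{-2}\chi(|z|^2/r^2)\,F_x,\qquad \nu_r(x)=T(\kappa_{x,r}).$$
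Then $\nu_r(x)$ is smooth in $(x,r)$. Put $h=-2r^{-4}\chi'(|z|^2/r^2)$. This function is supported in $B(x,r)$, and $0\le h\le Cr^{-4}$. Since $\iota_{J_xz}F_x=-\frac12d|z|^2$, we have $d\kappa=h\,\iota_{J_xz}(F_x^2/2)$. As $T$ is closed, Cartan's formula gives, for every smooth vector field $V$ and every $2$-vector $\eta$,
\begin{equation}\label{basic}
T(\mathcal{L}_V\kappa)=T(\iota_Vd\kappa),\qquad (\iota_Vd\kappa)(\eta)=h\;J_xz\wedge V\wedge\eta .
\end{equation}
Such products and their norms are evaluated with $g_x$. Both derivatives of $\nu_r(x)$ have this form.

\begin{lem}\label{der}
(1) $r\,\partial_r\nu_r(x)=T(\iota_{-z}d\kappa)$.

(2) For a unit vector $X\in T_xM$ we have $d\nu_r(X)=T(\iota_Vd\kappa)$, where $V=-X+O(|z|)$ and $|\nabla V|\le C$.

(3) $|\nu_r|\le Cr^2m_r$ and $|d\nu_r|\le Crm_r$.
\end{lem}

\begin{proof}
The form $\kappa_{x,r}$ is the pullback of a fixed form by $z\mapsto z/r$. Hence $r\partial_r\kappa=\mathcal{L}_{-z}\kappa$, which gives (1).

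Let $x_t=\exp_x(tX)$, and let $U_t:T_{x_t}M\to T_xM$ be parallel transport for a fixed connection preserving $g$ and $J$. Then $\kappa_{x_t,r}=\psi_t^*\kappa_{x,r}$, where $\psi_t=\exp_x\circ\,U_t\circ\exp_{x_t}^{-1}$. The field $V=\partial_t\psi_t|_{t=0}$ is smooth, depends smoothly on $X$, and does not depend on $r$. From $\psi_t(x_t)=x$ we get $V(x)=-X$. This gives (2).

Part (3) follows from Lemma \ref{bump}, since $\|\kappa\|_{(r)}\le Cr^{-2}$ and $\|\iota_Vd\kappa\|_{(r)}\le Cr^{-3}$.
\end{proof}

The main term of the derivative in $r$ will be
$$D_r(x)=\int_{\cC}h\,|J_xz\wedge\eta|^2\,d\lambda(\eta)\ \ge0,$$
where $h$ and $z$ are taken at the base point of $\eta$.

\begin{prop}\label{mono}
Uniformly in $x$ we have $\mu(B(x,s))\le Cs^2$ for all $s>0$, and
\begin{equation}\label{defect}
|\nu_r(x)|\le C,\qquad \int_0^{r_0}D_r(x)\,\frac{dr}{r}\le C .
\end{equation}
The limit $\nu(x)=\lim_{r\to0}\nu_r(x)$ exists, and $\limsup_{r\to0}r^{-2}\mu(B(x,r))\le C\nu(x)$.
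\end{prop}

\begin{proof}
For $\eta\in\cC_x$, both $z\wedge J_xz\wedge\eta$ and $|J_xz\wedge\eta|^2$ equal the squared distance from $z$ to the complex line $\eta$. So for $\eta\in\cC$ over $B(x,r)$,
$$F_x(\eta)=1+O(r),\qquad z\wedge J_xz\wedge\eta=|J_xz\wedge\eta|^2+O(r^3).$$
These formulas evaluate $P$ on $\kappa$ and on $\iota_{-z}d\kappa$. Both forms are $J_x$-invariant and have $\|\cdot\|_{(r)}\le Cr^{-2}$, so $Q$ takes values $O(r^3m_r)$ on them by Lemma \ref{bump}. Therefore, at $x$,
\begin{equation}\label{ode}
\nu_r\ge cr^{-2}\mu(B(x,r/2))-Cr^3m_r,\qquad \partial_r\nu_r=\frac{D_r}{r}+O(r^2m_r).
\end{equation}

Let $0<2\epsilon<r_1\le r_0$ and $N=\sup_{s\ge\epsilon}s^{-2}\mu(B(x,s))<\infty$. For $r\ge\epsilon$ we have $\mu(B(x,s))\le N(r+s)^2$, so \eqref{m} gives $r^2m_r\le2N$. For $\epsilon\le s\le r_1/2$, it follows from \eqref{ode} and Lemma \ref{der}(3) that
$$cs^{-2}\mu(B(x,s))\le\nu_{2s}+CNs\le\nu_{r_1}+CNr_1\le Cr_1^{-2}+CNr_1 .$$
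For $s\ge r_1/2$ the ratio $s^{-2}\mu(B(x,s))$ is at most $4r_1^{-2}$. Thus $N\le Cr_1^{-2}+Cr_1N$, with $C$ independent of $x$, $\epsilon$ and $r_1$. Fix $r_1$ with $Cr_1\le1/2$ and let $\epsilon\to0$. This proves the mass bound, and with it $r^2m_r\le C$ and $|\nu_r|\le C$.

Now \eqref{ode} gives $\partial_r(\nu_r+Cr)\ge D_r/r\ge0$. Hence the limit exists and \eqref{defect} holds. The last assertion follows from the first inequality in \eqref{ode}.
\end{proof}

\begin{col}\label{weak}
We have $\|rm_r\|_{L^2}\le C$, and $\int_Mrm_r|f|\to0$ as $r\to0$ for every $f\in L^2$. Moreover $\nu=0$ outside a set of volume zero.
\end{col}

\begin{proof}
By the mass bound and Fubini's theorem, $\int_M\mu(B(\cdot,s))^2\le Cs^2\int_M\mu(B(\cdot,s))\le Cs^6$. Minkowski's inequality in \eqref{m} gives $\|m_r\|_{L^2}\le C\int_0^\infty s^3(r+s)^{-5}ds\le C/r$. Also $\|rm_r\|_{L^1}\le Cr|\log r|$. This proves the second assertion for bounded $f$, and then for all $f\in L^2$ by density. Finally, $\|\nu_r\|_{L^2}\le Cr$ by Lemma \ref{der}(3).
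\end{proof}

\section{The intersection pairing on admissible currents}

To compute intersection numbers, we average currents over diffeomorphisms close to the identity, in the manner of de Rham \cite{dR}. This suits the problem because diffeomorphisms preserve decomposable $2$-vectors.

Embed $M$ in $\R^n$ and let $\pi$ be the nearest point projection of a tubular neighbourhood. For small $v\in\R^n$, the map $\Phi_v(y)=\pi(y+v)$ is a diffeomorphism of $M$ isotopic to the identity. After dilating the embedding we may assume $\rho(\Phi_v(y),y)\le|v|$.

Fix a smooth $\phi_0\ge0$ supported in the unit ball of $\R^n$, with $\int\phi_0=1$ and $\phi_0(0)>0$. Let $\mathcal{M}$ be the set of all smooth $\phi\ge0$ supported in that ball with $\|\phi\|_{C^1}\le\|\phi_0\|_{C^1}$. Constants below are uniform in $\phi\in\mathcal{M}$. Put $\phi_r(v)=r^{-n}\phi(v/r)$, and for a current $R$ define
$$R_r(\alpha)=R^\phi_r(\alpha)=\int_{\R^n}\phi_r(v)\,R(\Phi_v^*\alpha)\,dv .$$
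Substitute $p=y+v$, and write Lebesgue measure as $dp=d\sigma_x(p)\,d\mathrm{vol}(x)$, where $\sigma_x$ is a smooth positive measure on the $(n-4)$-dimensional fibre $\pi^{-1}(x)$. This shows that $R_r$ is the smooth $2$-vector field given by $\langle R_r(x),a\rangle=R(k(x,\cdot)^*a)$, where
\begin{equation}\label{kernel}
k(x,y)=\int_{\pi^{-1}(x)}\phi_r(v)\,d\Phi_v\;d\sigma_x(p)\ :\ \Lambda^2T_yM\to\Lambda^2T_xM,\qquad v=p-y .
\end{equation}
Let $w(x,y)$ be the same integral without the factor $d\Phi_v$. Both kernels vanish for $\rho(x,y)>r$. The integrands are supported in a set of $\sigma_x$-measure at most $Cr^{n-4}$, so
$$\|k(x,\cdot)\|_{(r)}\le Cr^{-4},\qquad 0\le w\le Cr^{-4}.$$
In particular $\int w(x,y)\,d\mu(y)\le Cm_r(x)$, and $|Q_r|\le Cm_r$ by Lemma \ref{bump}. For $\phi=\phi_0$ we also have $w(x,y)\ge cr^{-4}$ when $\rho(x,y)\le cr$.

If $R$ is closed, then $R_r=(\int\phi)R$ on closed forms, so $*R_r$ is a closed form representing $(\int\phi)[R]$. Hence, for closed $R$ and $R'$,
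\begin{equation}\label{cup}
\int_MR_r\wedge R'_r=\Big(\int\phi\Big)^2\,[R]\cdot[R'] .
\end{equation}
In double integrals, $y$ and $y'$ denote the base points of $\xi$ and $\eta$.

\begin{lem}\label{point}
Let $P',P''$ be defined as in \eqref{P} by positive measures $\lambda',\lambda''\le\lambda$. Then at every $x\in M$,
\begin{align*}
(P'+Q)_r\wedge(P''+Q)_r\ \ge\ &|Q_r|^2-Cm_r\big(|(Q_r)^+_J|+r|Q_r|\big)\\
&+\iint w(x,y)\,w(x,y')\,\big(c\,\delta(\xi,\eta)^2-Cr^2\big)\,d\lambda'(\xi)\,d\lambda''(\eta).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{kernel}, $P'_r(x)$ is an integral of decomposable $2$-vectors $a=d\Phi_v\xi=\xi+O(r)$, in which $\xi$ has total weight $w(x,y)\,d\lambda'(\xi)$. Likewise $P''_r(x)$ is an integral of decomposable $b=\eta+O(r)$. Both $a$ and $b$ are within $Cr$ of $\cC_x$, so $(a-b)^+_g=O(r)$. As $a\wedge a=b\wedge b=0$, we obtain
$$2\,a\wedge b=-(a-b)\wedge(a-b)=|a-b|^2-2|(a-b)^+_g|^2\ge c\,\delta(\xi,\eta)^2-Cr^2 .$$
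Thus $P'_r\wedge P''_r$ is bounded below by the double integral.

The same description gives $|P'_r|\le Cm_r$ and $|(P'_r)^-_J|\le Crm_r$. By \eqref{alg},
$$|P'_r\wedge Q_r|\le Cm_r\big(|(Q_r)^+_J|+r|Q_r|\big),$$
and similarly for $P''$. Finally, $Q_r\wedge Q_r\ge|Q_r|^2-2|(Q_r)^+_J|^2\ge|Q_r|^2-Cm_r|(Q_r)^+_J|$.
\end{proof}

\begin{lem}\label{energy}
(cf. {\rm\cite[\S4]{O}}) The current $Q$ is an $L^2$ section of $\Lambda^-_J$, and for small $r$,
\begin{equation}\label{angle}
\iint_{\rho(y,y')\le r}\delta(\xi,\eta)^2\,d\lambda(\xi)\,d\lambda(\eta)\le Cr^4 .
\end{equation}
\end{lem}

\begin{proof}
Fix $r$ and put $q=\sup_{\phi\in\mathcal{M}}\|Q^\phi_r\|_{L^2}$. This is finite because $|Q_r|\le Cm_r$. We first show that
\begin{equation}\label{mix}
\|(Q_r)^+_J\|_{L^2}\le Cr(q+1).
\end{equation}
Let $\Pi(x,v)$ be the projection taking a $2$-vector at $x$ to its invariant part with respect to $(\Phi_v)_*J$. Then $\Pi(x,v)\,d\Phi_v$ vanishes on $\Lambda^-_J$, while $Q(\beta)$ depends only on the restriction of $\beta$ to $\Lambda^-_J$. So $(Q_r)^+_J=\Pi(x,0)Q_r$ is obtained by inserting in \eqref{kernel}, before $d\Phi_v$, the factor
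$$\Pi(x,0)-\Pi(x,v)=\sum_jv_jA_j(x)+E(x,v).$$
In this Taylor expansion the $A_j$ are bounded, $E=O(|v|^2)$ and $\nabla_vE=O(|v|)$. The kernel containing $E$ has $\|\cdot\|_{(r)}\le Cr^{-2}$, so Lemma \ref{bump} gives
$$(Q^\phi_r)^+_J=r\sum_jA_j\,Q_r^{v_j\phi}+O(r^2m_r).$$
Now $v_j\phi=(1+v_j)\phi-\phi$, and $(1+v_j)\phi/C\in\mathcal{M}$. Hence $\|Q_r^{v_j\phi}\|_{L^2}\le Cq$, and \eqref{mix} follows from Corollary \ref{weak}.

Integrate Lemma \ref{point} over $M$ with $\lambda'=\lambda''=\lambda$. By \eqref{cup}, \eqref{mix} and $\|rm_r\|_{L^2}\le C$,
$$\|Q_r\|_{L^2}^2+c\iint\Big(\int_Mw(\cdot,y)\,w(\cdot,y')\Big)\delta(\xi,\eta)^2\,d\lambda\,d\lambda\le C(q+1).$$
Taking the supremum over $\phi$ gives $q^2\le C(q+1)$. So $q$ is bounded independently of $r$.

Now take $\phi=\phi_0$. Then $Q_r\to Q$ as currents, so $Q\in L^2$. It is anti-invariant because it vanishes on invariant forms. The inner integral above is at least $cr^{-4}$ when $\rho(y,y')\le cr$, which gives \eqref{angle} after rescaling $r$.
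\end{proof}

By Corollary \ref{weak} we now have
$$\varepsilon_r:=\int_Mrm_r|Q|\longrightarrow0\qquad(r\to0).$$
Let $Z$ be the Borel set $\{\nu=0\}$. Let $\lambda_0$ be the part of $\lambda$ lying over $Z$, and let $P_0$ be its current.

\begin{lem}\label{closed}
(cf. {\rm\cite[\S\S5--6]{O}}) The current $T_0=P_0+Q$ is closed.
\end{lem}

\begin{proof}
For $\xi\in\cC_x$, let $|d\nu_r|_\xi$ be the norm of the restriction of $d\nu_r$ to the plane of $\xi$. Take a unit vector $X$ in this plane, and let $V$ be as in Lemma \ref{der}(2). Since $X\wedge\xi=0$, every $\eta\in\cC$ over $B(x,r)$ satisfies
$$|V\wedge\eta|\le|X\wedge(\eta-\xi)|+C|z|\le C\delta(\xi,\eta).$$
Only the components of $J_xz$ and $V$ normal to the plane of $\eta$ contribute to $J_xz\wedge V\wedge\eta$. So this product is at most $C|J_xz\wedge\eta|\,|V\wedge\eta|$ in absolute value, and \eqref{basic} yields
$$|d\nu_r|_\xi\le C\int_{\cC}h\,|J_xz\wedge\eta|\,\delta(\xi,\eta)\,d\lambda(\eta)+Cr^{-3}\int_{B(x,r)}|Q| .$$
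Integrate in $\xi$. Apply the Cauchy--Schwarz inequality, $h\le Cr^{-4}$ and \eqref{angle} to the first term, and Fubini's theorem to the second. The result is
\begin{equation}\label{tang}
\int_{\cC}|d\nu_r|_\xi\,d\lambda(\xi)\le C\Big(\int_MD_r\,d\mu\Big)^{1/2}+C\varepsilon_r .
\end{equation}
By \eqref{defect}, $\int_MD_r\,d\mu$ is integrable against $dr/r$. So the right side of \eqref{tang} tends to $0$ along some sequence $r_i\to0$.

Let $\gamma$ be a smooth $1$-form and let $t>0$. Since $T$ vanishes on $d(e^{-t\nu_r}\gamma)$,
$$T(e^{-t\nu_r}d\gamma)=t\,P(e^{-t\nu_r}d\nu_r\wedge\gamma)+t\,Q(e^{-t\nu_r}d\nu_r\wedge\gamma).$$
The functions $\nu_r$ are uniformly bounded. Along $r_i$, the first term on the right tends to $0$ by \eqref{tang}. The second is $O(\varepsilon_r)$ by Lemma \ref{der}(3). On the left, $\nu_r\to\nu$ everywhere, and $\nu=0$ outside a set of volume zero. Dominated convergence gives
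$$\int_{\cC}e^{-t\nu}\,d\gamma(\xi)\,d\lambda(\xi)+Q(d\gamma)=0 .$$
Since $\nu\ge0$, letting $t\to\infty$ gives $T_0(d\gamma)=0$.
\end{proof}

We can now prove the key lemma.

\begin{lem}\label{key}
$[T_0]\cdot[T]\ge\|Q\|_{L^2}^2$ and $[T_0]\cdot[T_0]\ge\|Q\|_{L^2}^2$.
\end{lem}

\begin{proof}
Take $\phi=\phi_0$. Since $Q$ is an $L^2$ section of $\Lambda^-_J$ and $d\Phi_v=I+O(r)$ in \eqref{kernel},
$$|(Q_r)^+_J(x)|+r|Q_r(x)|\le Cr^{-3}\int_{B(x,r)}|Q| .$$
Also $m_r(x)\le16\,m_r(y)$ for $y\in B(x,r)$. Integrate Lemma \ref{point} with $\lambda'=\lambda_0$ and with $\lambda''=\lambda$ or $\lambda_0$, and discard the term in $\delta^2$. By Lemma \ref{closed} and \eqref{cup}, both intersection numbers are at least
$$\|Q_r\|_{L^2}^2-C\varepsilon_r-C\int_Zr^{-2}\mu(B(y,2r))\,d\mu(y).$$
By Proposition \ref{mono}, the last integrand is bounded and tends to $0$ at each point of $Z$. As $\liminf\|Q_r\|_{L^2}\ge\|Q\|_{L^2}$, the lemma follows on letting $r\to0$.
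\end{proof}

\section{The tamed almost complex $4$-manifolds}

Suppose now that $J$ is tamed by $\omega$. We use the following form of the duality of \cite{S,HL}. Let $\mathcal{A}$ be an affine space of $2$-forms, none of which is positive on all of $\cC$. Separate its image in $C^0(\cC)$ from the open cone of positive functions. The Hahn--Banach and Riesz theorems give a probability measure $\lambda$ on $\cC$ whose current $P$ satisfies $P\le0$ on $\mathcal{A}$. In particular $P$ is constant on $\mathcal{A}$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}(1).}
Suppose there is no compatible symplectic form. Taking $\mathcal{A}=\cZ^+_J$, we obtain $\lambda$ with $P=0$ on $\cZ^+_J$. Define
$$T(\alpha)=P(K\alpha).$$
Since $K$ vanishes on closed forms, $T$ is closed and $[T]=0$. If $\alpha$ is invariant, then $\alpha-K\alpha\in\cZ^+_J$ by Lemma \ref{K}, so $T(\alpha)=P(\alpha)$. Thus $T$ is admissible. Lemma \ref{key} gives $Q=0$, and therefore
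$$0=T(\omega)=P(\omega)=\int_{\cC}\omega(\xi)\,d\lambda(\xi)>0,$$
a contradiction. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}(2).}
By \eqref{alg}, the splitting \eqref{dlz} is orthogonal for the cup product, which is positive definite on $H^-_J$. Since $h^-_J=b^+-1$, it has signature $(1,b^-)$ on $H^+_J$. Subtracting a closed anti-invariant form from $\omega$ preserves taming, so we may assume $[\omega]\in H^+_J$.

Let $\mathcal{A}$ consist of the forms in $\cZ^+_J$ cohomologous to $\omega$. Suppose none is positive, and take $\lambda$ as above. Then $P$ vanishes on exact invariant forms. So there is $e\in H^+_J$ with $P(\alpha)=e\cdot[\alpha]$ for all $\alpha\in\cZ^+_J$, and $e\cdot[\omega]\le0$. By Lemma \ref{K}, the current
$$T(\alpha)=P(K\alpha)+e\cdot[\alpha_H]$$
is admissible, with $[T]=e$. The closed current $T-T_0=P-P_0$ vanishes on anti-invariant forms. Hence its class lies in $H^+_J$, and so does $[T_0]$.

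Let $\Omega_0$ be a compatible form given by part (1). The classes $[\omega]$ and $[\Omega_0]$ have positive squares and positive product, so they lie in the same component of the positive cone of $H^+_J$. We have $[T_0]^2\ge0$ by Lemma \ref{key}, and $[T_0]\cdot[\Omega_0]=P_0(\Omega_0)\ge0$. So $[T_0]$ lies in the closure of that component. As the signature is $(1,b^-)$, it follows that $T_0(\omega)\ge0$, with equality only if $[T_0]=0$. In that case $P_0(\Omega_0)=0$, that is, $\mu(Z)=0$.

Taming gives $(P-P_0)(\omega)\ge0$, with equality only if $\mu(M\setminus Z)=0$. The two equalities cannot both hold. Thus $e\cdot[\omega]=T_0(\omega)+(P-P_0)(\omega)>0$, a contradiction. \hfill$\Box$

\end{document}
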